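\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\VV{\mathbb{V}}
\def\EE{\mathbb{E}}
\def\cN{\mathcal{N}}
\def\cW{\mathcal{W}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cI{\mathcal{I}}
\def\dist{\operatorname{dist}}
\def\dv{\operatorname{div}}
\def\sgn{\operatorname{sgn}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$\medskip}}
\allowdisplaybreaks

\begin{document}
\title{\bf Sharp growth estimates for discrete nonlinear Schr\"odinger
equations with bounded data and potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\psi$ solve the cubic Schr\"odinger equation on $\ZZ^d$ with bounded
initial data and a bounded real potential, which may depend on time. We
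prove that $\|\psi(t)\|_\infty=O(\sqrt t\log t)$ in every dimension. The
conservation laws give only $t^{d/2}$, or $t^{d/4}$ when there is no
potential. For $d\ge2$ the new rate, logarithm included, is attained with
arbitrarily small potentials. For $d=1$ the optimal rate is $\sqrt t$.
\end{abstract}
\noindent{\bf 2020 MR subject classification:} 37K60, 35Q55, 34C29

\section{Introduction}
Let $\Gamma=(\VV,\EE)$ be a connected graph whose degrees are at most $D$.
Write $\dist$ for the graph distance and $B(x,r)$ for its closed balls. Fix
$\sigma>0$ and $\mu\in\{1,-1\}$, and consider the discrete nonlinear
Schr\"odinger equation
\begin{equation}\label{e:nls}
i\dot\psi_x=-\sum_{y\sim x}\psi_y+V_x(t)\psi_x+\mu|\psi_x|^{2\sigma}\psi_x,
\qquad x\in\VV,\ t\ge0 .
\end{equation}
The potential $V$ is real and measurable in $t$. No decay at infinity is
required. We assume only that, for some $A,K>0$,
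\begin{equation}\label{e:data}
|\psi_x(0)|\le A\quad\hbox{and}\quad |V_x(t)|\le K
\qquad\hbox{for all }x\hbox{ and }t .
\end{equation}
Picard iteration gives a unique local solution in $\ell^\infty(\VV)$. Since
$\big|\frac{d}{dt}|\psi_x|\big|\le\sum_{y\sim x}|\psi_y|$, this solution is
global and
\begin{equation}\label{e:crude}
\|\psi(t)\|_\infty\le e^{D|t-s|}\|\psi(s)\|_\infty\qquad\hbox{for }s,t\ge0 .
\end{equation}
The question is how fast $\|\psi(t)\|_\infty$ can really grow. Our first
theorem answers it for the cubic equation on $\ZZ^d$. For $t\ge2$, set
$$
\Phi_1(t)=\sqrt t\qquad\hbox{and}\qquad
\Phi_d(t)=\sqrt t\,\log t\quad\hbox{if }d\ge2 .
$$

\begin{thm}\label{t:main}
Let $\Gamma=\ZZ^d$, $\sigma=1$, $\mu=\pm1$ and $K>0$.

{\rm(a)} For every $A$ there is $C=C(d,K,A)$ such that, under
\eqref{e:data},
$$
\|\psi(t)\|_\infty\le C\,\Phi_d(t)\qquad\hbox{for all }t\ge2 .
$$

{\rm(b)} There are $A,c>0$, and an initial datum and a potential satisfying
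\eqref{e:data}, such that
$$
\|\psi(t)\|_\infty\ge c\,\Phi_d(t)\qquad\hbox{for all }t\ge2 .
$$
\end{thm}

The growth of solutions with bounded data was taken up by Dodson, Soffer
and Spencer \cite[Section 2]{DSS}. For the cubic equation on $\ZZ$ with
$V=0$, they obtained the bound $Ct^{1/2}$ from the local conservation of
mass, and $Ct^{1/4}$ in the defocusing case from that of energy. The first
argument is insensitive to $V$, so the case $d=1$ of (a) is theirs. On
$\ZZ^d$ the two arguments give $t^{d/2}$ and $t^{d/4}$, because they cannot
prevent all the mass or energy of a ball of radius $t$ from gathering at one
site. To our knowledge these bounds have not been improved. Vuoksenmaa
\cite{Vu} extended the local mass estimate to unbounded data. Exponents that
grow with the dimension also appear in the corresponding bounds for
anharmonic crystals \cite{BM} and for lattice bosons \cite{KVS}.

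Part (a) removes the dimension from the exponent. This is a nonlinear
effect: the free linear evolution has norm of order $t^{d/2}$ on
$\ell^\infty(\ZZ^d)$.

\begin{remark}
Part {\rm(a)} includes $V=0$, where it improves on $t^{d/4}$ for every
$d\ge3$. Part {\rm(b)} uses a potential that depends on time, although it
may be arbitrarily small. We do not determine the optimal rate in the
smaller class $V=0$. For $d\le2$ the energy bound shows that this rate is
below $\Phi_d$.
\end{remark}

The upper bound holds for all powers and on all graphs of subexponential
growth. For $o\in\VV$, set $Z(o,t)=\sum_{x}e^{-\dist(o,x)/t}$.

\begin{thm}\label{t:upper}
There is $C=C(D,K,\sigma)$ such that, under \eqref{e:data},
$$
|\psi_o(t)|^{2\sigma}\le
C\Big(A^{2\sigma}+t\,\big(1+\log Z(o,t)\big)^2\Big)
\qquad\hbox{for all }o\in\VV\hbox{ and }t\ge1 .
$$
\end{thm}

\begin{remark}
{\rm(1)} If $|B(o,r)|\le Ce^{r^\beta}$ with $0<\beta<1$, then
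$\log Z(o,t)=O(t^{\beta/(1-\beta)})$. So the amplitude still grows at most
polynomially.\\
{\rm(2)} Some restriction on the growth of $\Gamma$ is needed. On the
$(q+1)$-regular tree, let $b:\VV\to\ZZ$ be such that each $x$ has one
neighbour at height $b(x)-1$ and $q$ at height $b(x)+1$. For $V=0$ there is
a solution $\psi_x=a(t)\,i^{-b(x)}$ with $|a(t)|=e^{(q-1)t}$.
\end{remark}

The upper bound comes from a weighted integral estimate. Weights that vary
slowly along edges are the basis of Davies' method and of the integral
maximum principle for heat equations; see \cite{Da}, \cite{Gr} and
\cite[Section 2]{Ch}. They are also used in \cite{DSS}. Our weight depends
in addition on the amplitude, and we cancel the resulting error by a
correction term. Such corrections are familiar from modified energies
\cite{CKSTT} and from oscillator chains at high energy \cite{HM}, \cite{DH}.
Here the correction is a divided difference, so it stays regular at
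resonances.

The lower bound combines two effects known in physics. One is tunnelling
assisted by a resonant drive \cite{EJWH}. The other is the dipole-conserving
hopping of a tilted lattice, as in \cite{KHN}. Everything we need about them
is proved below.

Section 2 contains the integral estimate and the proof of Theorem
\ref{t:upper}. In Section 3 we show that a small potential can make
$|\psi|^2$ follow any sufficiently regular solution of an averaged equation.
In Section 4 we construct such a solution on $\ZZ^2$ which reaches height
$T\log^2T$ in time of order $T$. Theorem \ref{t:main} is proved in
Section 5.

\section{A weighted integral estimate}
In this section $C$ depends only on $D$, $K$ and $\sigma$. Identities
involving time derivatives hold for almost every $t$. Set
$$
I_x=|\psi_x|^2,\qquad J_{xy}=-2\,{\rm Im}(\bar\psi_x\psi_y),\qquad
H_{xy}=2\,{\rm Re}(\bar\psi_x\psi_y).
$$
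Then $J$ is antisymmetric, $H$ is symmetric, and
\begin{equation}\label{e:mass}
\dot I_x=\sum_{y\sim x}J_{xy}.
\end{equation}
Let $\omega(I)=(1\vee I)^\sigma$. Given $p\ge2$ and $\Lambda\ge1$, define
$$
f(w)=\Big(1+\frac w\Lambda\Big)^p,\qquad F(I)=\int_0^If(\omega(s))\,ds .
$$
The functions $f,f',f''$ are non-decreasing on $[0,\infty)$. For
$0\le s\le I$ we have $f(\omega(s))\ge(s/I)^{\sigma p}f(\omega(I))$. This
gives the last of the inequalities
\begin{equation}\label{e:f}
f'(w)\le\frac p\Lambda f(w),\qquad wf''(w)\le\frac{p^2}\Lambda f(w),\qquad
If(\omega(I))\le(1+\sigma p)F(I).
\end{equation}

\begin{prop}\label{p:integral}
Let $h$ be a positive summable function on $\VV$ such that
$|\log h_x-\log h_y|\le\alpha\le1$ whenever $x\sim y$. Put
$\cN(t)=\sum_xh_xF(I_x(t))$. There is $C_0=C_0(D,K,\sigma)\ge1$ such that,
if $\Lambda\ge C_0p^2$, then
$$
\cN(t)\le3\,\cN(0)\exp\Big\{C_0\Big(\alpha p+\frac{p^3}\Lambda\Big)t\Big\}
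\qquad\hbox{for all }t\ge0 .
$$
\end{prop}
\pf Write $\omega_x=\omega(I_x)$ and $f_x=f(\omega_x)$. For an edge
$e=\{x,y\}$, set $h_e=(h_x+h_y)/2$ and
$$
g_e=\int_0^1f'\big(s\omega_x+(1-s)\omega_y\big)\,ds,
\qquad\hbox{so that}\qquad g_e\,(\omega_x-\omega_y)=f_x-f_y .
$$
We shall differentiate
$$
\cW=\cN-\mu\sum_eh_eg_eH_e .
$$
This can be done term by term, by \eqref{e:crude} and the summability
of $h$.

Among $x$, $y$ and their neighbours, choose a vertex $e^*$ at which $I$ is
largest. Denote the values at $e^*$ by $I_*,\omega_*,f_*$. Then
$|J_{xy}|,|H_e|\le2I_*$. Since $|I^\sigma-\omega(I)|\le1$, equation
\eqref{e:nls} gives
$$
\dot H_e=\mu(\omega_x-\omega_y)J_{xy}+r_e,\qquad |r_e|\le4(D+K+1)I_* .
$$
By \eqref{e:mass},
\begin{align*}
\dot\cN&=\sum_{e=\{x,y\}}(h_xf_x-h_yf_y)J_{xy}\\
&=\sum_{e=\{x,y\}}\Big(h_e(f_x-f_y)+\tfrac12(h_x-h_y)(f_x+f_y)\Big)J_{xy}.
\end{align*}
The terms containing $f_x-f_y$ cancel in $\dot\cW$, and we obtain
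\begin{equation}\label{e:W}
\dot\cW=\sum_{e=\{x,y\}}\tfrac12(h_x-h_y)(f_x+f_y)J_{xy}
-\mu\sum_eh_e\big(g_er_e+\dot g_eH_e\big).
\end{equation}

By \eqref{e:f}, $0\le g_e\le pf_*/\Lambda$. We also have
$|\psi_x|\,|\dot\omega_x|\le2\sigma\omega_x\sum_{z\sim x}|\psi_z|$, and the
same at $y$. Hence
$$
|\dot g_eH_e|\le f''(\omega_*)\big(|\dot\omega_x|+|\dot\omega_y|\big)
|\psi_x||\psi_y|\le4\sigma D\,\omega_*f''(\omega_*)I_*
\le\frac{Cp^2}\Lambda f_*I_* .
$$
Next, $|h_x-h_y|\le C\alpha h_e$ and $h_e\le Ch_{e^*}$, and each vertex is
$e^*$ for at most $D+D^2$ edges. The last inequality of \eqref{e:f}
therefore gives $\sum_eh_ef_*I_*\le Cp\,\cN$. It follows that
$$
|\cW-\cN|\le\frac{Cp^2}\Lambda\,\cN,\qquad
|\dot\cW|\le C\Big(\alpha p+\frac{p^3}\Lambda\Big)\cN .
$$
If $C_0$ is large, the first bound gives $\cN/2\le\cW\le3\cN/2$. Gronwall's
inequality finishes the proof.\qed

\noindent{\bf Proof of Theorem \ref{t:upper}.} Fix $t\ge1$ with
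$Z=Z(o,t)<\infty$. Take
$$
h_x=e^{-\dist(o,x)/t},\quad\alpha=1/t,\quad p=2+\log Z,\quad
\Lambda=(C_0p^2t)\vee A^{2\sigma}.
$$
Then $\omega(A^2)\le\Lambda$, so $\cN(0)\le2^pA^2Z$. Proposition
\ref{p:integral} gives $\cN(t)\le C^pA^2Z$. We may assume that
$I_o(t)\ge A^2$. By \eqref{e:f},
$$
\Big(\frac{I_o(t)^\sigma}\Lambda\Big)^p\le f\big(\omega(I_o(t))\big)
\le\frac{(1+\sigma p)\,\cN(t)}{A^2}\le C^pZ .
$$
Since $Z^{1/p}\le e$, we conclude that $I_o(t)^\sigma\le C\Lambda$.\qed

\section{Regular profiles and averaging}
In Sections 3 and 4 we take $\sigma=\mu=1$ and $\Gamma=\ZZ^d$ with $d\le2$.
If $I_x>0$ and $\psi_x=\sqrt{I_x}\,e^{-i\theta_x}$, then \eqref{e:nls} is
equivalent to the pair of equations
\begin{align}
\dot I_x&=\sum_{y\sim x}J_{xy},\qquad
J_{xy}=-2\sqrt{I_xI_y}\,\sin(\theta_x-\theta_y),\label{e:amp}\\
V_x&=\dot\theta_x-I_x+\sum_{y\sim x}\sqrt{I_y/I_x}\,
\cos(\theta_x-\theta_y).\label{e:phase}
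\end{align}
We shall solve \eqref{e:amp} and take \eqref{e:phase} as the definition
of $V$.

A {\em triple} with {\em centre} $x$ and {\em ends} $y,z$ is a path
$y\sim x\sim z$ with $y\ne z$. A {\em resonance form} is one of the
following linear functions $\lambda$ of $n=(n_x)$:
$$
n_x-n_y\ \ \hbox{for an edge},\qquad
n_y-n_z\ \ \hbox{and}\ \ n_y+n_z-2n_x\ \ \hbox{for a triple}.
$$
The {\em support} of a form is the set of two or three sites that appear in
it. Fix a family $\cT$ of triples, no two of which share a vertex. The forms
$n_y+n_z-2n_x$ of the triples in $\cT$ are called {\em locked}. All other
resonance forms are called {\em free}.

A {\em profile} on a compact time interval $[0,T']$ consists of real
functions $n_x(t)>0$, $\Theta_x(t)$ and, for each edge,
$v_{xy}(t)=v_{yx}(t)$. They are continuous, and piecewise $C^1$ with a
common finite set of break points. We require the following.
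\begin{itemize}
\item $n$ is bounded. Locked forms vanish on $n(t)$, and free forms never
do.
\item $\Theta_x=0$ unless $x$ is the centre of a triple in $\cT$.
\item With $\nu_{xy}=n_x-n_y$ and $\ell_{xy}=2\sqrt{n_xn_y}/\nu_{xy}$,
\begin{equation}\label{e:avg}
\dot n_x=\sum_{y\sim x}j_{xy},\qquad j_{xy}=\ell_{xy}v_{xy}+q_{xy}.
\end{equation}
Here $q$ is antisymmetric and vanishes off the edges of the triples in
$\cT$. For such a triple, with centre $x$ and ends $y,z$,
\begin{equation}\label{e:q}
q_{xy}=q_{xz}=\tfrac12\,\ell_{xy}\ell_{xz}\sin\Theta_x .
\end{equation}
\end{itemize}
Note that $\ell$ and $j$ are antisymmetric, that $\sgn\ell_{xy}$ does not
depend on $t$, and that
\begin{equation}\label{e:elllow}
|\ell_{xy}|\ge2\big((n_x\wedge n_y)/(n_x\vee n_y)\big)^{1/2}.
\end{equation}

Let $P\ge2$. The profile is {\em $P$-regular at $(t,x)$} if at time $t$
\begin{equation}\label{e:reg}
\frac1P\le\frac{n_y}{n_x}\le P,\qquad|\lambda(n)|\ge\frac{n_x}P,\qquad
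|\dot v_e|\le P,\qquad|\dot\Theta_y|\le\frac P{n_x}
\end{equation}
for all sites $y$, edges $e$ and free forms $\lambda$ supported in
$B(x,5)$. At break points we use one-sided derivatives.

\begin{prop}\label{p:avg}
There is an absolute constant $\kappa\ge1$, and for each $K\in(0,1]$ there
is $L=L(K)$, with the following property. Suppose that a profile satisfies
$|v|\le K/16$, and that at each $(t,x)$ it is $P$-regular for some
$P=P(t,x)$ with
\begin{equation}\label{e:large}
n_x(t)\ge LP^\kappa .
\end{equation}
Then there are a potential with $|V|\le K$ and a solution of \eqref{e:nls}
on $[0,T']$ such that $n_x/2\le|\psi_x|^2\le2n_x$ for all $t$ and $x$.
\end{prop}
\pf When working near $(t,x)$, we call a quantity {\em moderate} if its
modulus is at most $P^C$, and {\em small} if its modulus is at most
$P^C/n_x$. Here $C$ is an absolute constant. Numerical factors can be
absorbed because $P\ge2$. Only finitely many values of $C$ occur below, and
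we let $\kappa$ be the largest. By \eqref{e:large}, each small quantity is
then at most $1/L$. We assume $L\ge4$.\medskip

{\em Step 1: the ansatz.} Put
$$
\varphi_x(t)=\int_0^tn_x\,ds+\tfrac12\Theta_x(t),\qquad
\chi_{xy}=\varphi_x-\varphi_y,\qquad a_{xy}=\ell_{xy}-\sqrt{n_y/n_x}.
$$
The unknown is an antisymmetric function $E_{xy}(t)$ on the edges, with
$|E|\le1$. Mark one endpoint of each edge. For an edge of a triple in $\cT$,
mark the endpoint which is not the centre. If $x$ is the marked endpoint of
$\{x,y\}$, set
$$
u_{xy}=2\big(\sgn(\ell_{xy})E_{xy}-v_{xy}\big),\qquad u_{yx}=0 .
$$
Define $I_x=n_x+\rho_x$ and $\theta_x=\varphi_x+\beta_x$, where
$$
\rho_x=\sum_{z\sim x}\big(\ell_{xz}\cos\chi_{xz}+E_{xz}\big),\qquad
\beta_x=\sum_{z\sim x}
\frac{a_{xz}\sin\chi_{xz}+u_{xz}\cos\chi_{xz}}{\nu_{xz}} .
$$
By \eqref{e:avg}--\eqref{e:reg}, the quantities $\ell$, $1/\ell$, $a$, $u$,
$j$, $\dot n$, $\dot v$ and $\rho$ are moderate in $B(x,3)$. The quantities
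$\beta$, $\dot\ell$, $\dot a$ and $\dot\chi-\nu$ are small there. In
particular $n_x/2\le I_x\le2n_x$.

Let $J$ be given by the formula in \eqref{e:amp}, and let $E$ solve
\begin{equation}\label{e:E}
\dot E_{xy}=J_{xy}-j_{xy}-\frac d{dt}\big(\ell_{xy}\cos\chi_{xy}\big),
\qquad E(0)=0 .
\end{equation}
Since $n$ is bounded, so is $P$. The right side is therefore bounded and
Lipschitz in $E$ on the unit ball of $\ell^\infty$, uniformly in $t$. It is
also antisymmetric. So a solution exists as long as $\|E\|_\infty<1$. Summing
\eqref{e:E} over $y\sim x$ and using \eqref{e:avg}, we get
$\dot I_x=\sum_yJ_{xy}$. Thus \eqref{e:amp} holds exactly.\medskip

{\em Step 2: expansion of the current.} Taylor's formula in the small
quantities $\rho/n$ and $\beta$ gives
$$
J_{xy}=-2\sqrt{n_xn_y}\,\sin\chi_{xy}+Q_{xy}-Q_{yx}+\hbox{small},
$$
where $Q_{xy}=-\sqrt{n_xn_y}\,\big(2\beta_x\cos\chi_{xy}
+\rho_xn_x^{-1}\sin\chi_{xy}\big)$. Indeed, the remainder is
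$\sqrt{n_xn_y}$ times a quantity of second order. The first term differs
from $\frac d{dt}(\ell_{xy}\cos\chi_{xy})$ by a small quantity. Hence
\begin{equation}\label{e:E2}
\dot E_{xy}=Q_{xy}-Q_{yx}-j_{xy}+\hbox{small}.
\end{equation}
The same computation applies to every edge of $B(x,2)$. It shows that
$\dot E$ and $\dot u$ are moderate on these edges. Written out,
\begin{align*}
Q_{xy}=-\sqrt{n_xn_y}\sum_{z\sim x}\Big[&
\frac2{\nu_{xz}}\big(a_{xz}\sin\chi_{xz}+u_{xz}\cos\chi_{xz}\big)
\cos\chi_{xy}\\
&+\frac1{n_x}\big(\ell_{xz}\cos\chi_{xz}+E_{xz}\big)\sin\chi_{xy}\Big].
\end{align*}
This is a trigonometric polynomial with phases $\chi_{xy}$ and
$\chi_{xy}\pm\chi_{xz}$. Its coefficients and their time derivatives are
moderate. Up to a small error, the derivative of each phase is $\pm1$ or
$\pm2$ times a free form, with two exceptions.

The first exception is the phase $\chi_{xy}-\chi_{xz}=0$ for $z=y$. It
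contributes $-\frac12\ell_{xy}u_{xy}$ to $Q_{xy}$. The total contribution
of this kind to $Q_{xy}-Q_{yx}$ is
$$
-\tfrac12\ell_{xy}(u_{xy}+u_{yx})=\ell_{xy}v_{xy}-|\ell_{xy}|E_{xy}.
$$

The second exception occurs when $y\sim x\sim z$ is a triple in $\cT$. Then
$\chi_{xy}+\chi_{xz}=\Theta_x$, $\nu_{xz}=-\nu_{xy}$ and $u_{xz}=0$. The
contribution of this phase to $Q_{xy}$ is
$$
-\sqrt{n_xn_y}\Big(\frac{a_{xz}}{\nu_{xz}}+\frac{\ell_{xz}}{2n_x}\Big)
\sin\Theta_x=-\sqrt{n_xn_y}\,\frac{\ell_{xz}}{\nu_{xz}}\sin\Theta_x=q_{xy}.
$$
If instead $y$ is the centre of a triple in $\cT$ containing $x$, then
$-Q_{yx}$ contributes $-q_{yx}=q_{xy}$.

The exceptional terms thus add up to $j_{xy}-|\ell_{xy}|E_{xy}$, and
\eqref{e:E2} becomes
\begin{equation}\label{e:E3}
\dot E_{xy}=-|\ell_{xy}|E_{xy}+{\rm Re}\sum_kb_ke^{i\phi_k}+\hbox{small}.
\end{equation}
The sum has a bounded number of terms. For each of them
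$\dot\phi_k=\lambda_k+\hbox{small}$, where $|\lambda_k|\ge n_x/P$, and
$b_k$, $\dot b_k$, $\dot\lambda_k$ are moderate.\medskip

{\em Step 3: the error stays small.} Set
$$
\widetilde E_{xy}=E_{xy}-{\rm Re}\sum_k\frac{b_ke^{i\phi_k}}{i\lambda_k}.
$$
Then $\widetilde E_{xy}-E_{xy}$ is small. Since $\ell_{xy}$ and
$1/\ell_{xy}$ are moderate, \eqref{e:E3} gives
$$
\frac d{dt}\widetilde E_{xy}=-|\ell_{xy}|\big(\widetilde E_{xy}
+\hbox{small}\big).
$$
Both $|\widetilde E_{xy}(0)|$ and the small term are at most $1/L$. So
$|\widetilde E_{xy}|\le1/L$ and $|E_{xy}|\le2/L\le1/2$ for as long as the
solution exists. It therefore exists on all of $[0,T']$.\medskip

{\em Step 4: the potential.} Since $\dot u$ is moderate,
$$
\dot\theta_x=n_x+\sum_{y\sim x}
\big(a_{xy}\cos\chi_{xy}-u_{xy}\sin\chi_{xy}\big)+\hbox{small}.
$$
Insert this in \eqref{e:phase}. The cosine terms cancel by the choice of
$a_{xy}$, leaving
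$$
V_x=-\sum_{y\sim x}\big(E_{xy}+u_{xy}\sin\chi_{xy}\big)+\hbox{small}.
$$
There are at most four neighbours, so $|V_x|\le K/2+25/L$. We take
$L=50/K$.\qed

\section{A staircase profile}
Fix $K\in(0,1]$, and let $\kappa$ and $L$ be as in Proposition \ref{p:avg}.
In this section $C$, $c$ and the constants implied by $\asymp$ are absolute.
We prove the following.

\begin{prop}\label{p:stair}
Let $d\in\{1,2\}$. There are $A,c_1>0$, depending only on $K$, such that for
every large $T$ some solution satisfying \eqref{e:data} has
$\|\psi(2T)\|_\infty\ge c_1\Phi_d(T)$.
\end{prop}

For $x=(x_1,x_2)\in\ZZ^2$, put
$$
b_x=100^{-((x_1+2x_2)\bmod5)}\in[10^{-8},1],
$$
and identify $\ZZ$ with $\ZZ\times\{0\}$. Distinct sites at distance at most
two have different values of $b$. Suppose that $n_x/b_x$ varies by a factor
at most $4$ on the support of a resonance form $\lambda$. Then one value of
$n$ on the support is at least $25$ times the others, and so
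\begin{equation}\label{e:steep}
|\lambda(n)|\ge\tfrac12\max\{n_x:x\hbox{ in the support of }\lambda\}.
\end{equation}

\noindent{\bf Proof of Proposition \ref{p:stair} for $d=1$.} Take
$\cT=\emptyset$ and, for $0\le t\le2T$,
$$
n_x=b_x\big(L_1+\delta t\,2^{-|x|}\big),\qquad
j_{x,x+1}=\sum_{y\le x}\dot n_y,\qquad v=j/\ell ,
$$
where $\delta\le1\le L_1$. Then \eqref{e:avg} holds and $|j|\le3\delta$.
Neighbouring values of $n$ are comparable, so $|v|\le C\delta$ by
\eqref{e:elllow}. By \eqref{e:steep}, the profile is $C$-regular everywhere.
If $\delta$ is small and $L_1$ is large in terms of $K$, Proposition
\ref{p:avg} applies. It gives $\|\psi(0)\|_\infty^2\le2L_1$ and
$|\psi_0(2T)|^2\ge\delta T$.\qed

For $d=2$ we shall use about $\log T$ horizontal segments. The $k$-th has
length proportional to $2^{-k}$ and will be raised at a rate of order $k^2$.
Between consecutive segments $|\ell|$ is only of order $k$, which is too
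small for this rate. The term \eqref{e:q} is of order $k^2$, which is
enough. We therefore arrange the segments so that each column forms a locked
triple.

Let $M$ be the largest integer such that $R=4^M$ satisfies
$R^{4\kappa+10}\le T$. Then $M\asymp\log T$. Terms written $o(1)$ tend to
zero uniformly as $T\to\infty$. Put
$$
R_k=2^{-k-1}R,\qquad\cI_k=(R_k,2R_k]\cap\ZZ,\qquad
\cS=\bigcup_{k=100}^M\cI_k\times\{k-1,k,k+1\}.
$$
Each column that meets $\cS$ does so in a vertical triple. These triples
form $\cT$.

For $x_1\in\bigcup_{k=100}^M\cI_k$, let $s=s(x_1)=\log_2(R/x_1)$. Extend $s$
to $\ZZ$ by keeping its end values on the two sides of this interval. Then
$s$ is $1$-Lipschitz, and on $\cS$ we have
$$
-2<x_2-s\le1,\qquad 99\le x_2\le M+1,\qquad 2^{M-1}<x_1\le R .
$$
Let $\zeta=\zeta(x_1)$ be $0$, $1$ or $3$ according as $x_1$ is congruent to
$0$, $1$ or $2$ modulo $3$. For $x\in\cS$, define
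$$
f_x=\hat f_x=1000+20(x_2-s)+\zeta,\qquad
g_x=x_2^2-(x_2-s)^2+\frac{100\,\zeta}{x_1}.
$$
For $x\notin\cS$, define
$$
f_x=b_x,\qquad\hat f_x=g_x=b_x\,2^{-|x_2-s|}.
$$
Let $\delta\le1\le L_1$ be constants, to be chosen in terms of $K$. For
$0\le t\le2T$, set
$$
\xi(t)=\sqrt T\,\big(1-(1-t/T)_+^2\big),\qquad
\tau(t)=\frac{\delta\,(t-T)_+^2}{2T},\qquad w(t)=L_1+\xi(t),
$$
and
\begin{equation}\label{e:n}
n=L_1f+\xi\hat f+\tau g .
\end{equation}
On $\cS$ we have $n_x=wf_x+\tau g_x\asymp w+\tau x_2^2$. Both $f$ and $g$
are affine in $x_2$ on each triple in $\cT$, so all locked forms vanish.

\begin{lemma}\label{l:forms}
Let $T$ be large, let $\lambda$ be a free form, and let $x$ belong to its
support.

{\rm(i)} If the support lies in one row of $\cS$, then
$|\lambda(n)|\asymp w+\tau/x_1$.

{\rm(ii)} If it lies in $\cS$ but not in one row, then
$|\lambda(n)|\asymp w+\tau x_2$.

{\rm(iii)} If it does not lie in $\cS$, then \eqref{e:steep} holds.
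\end{lemma}
\pf (i) By inspection, $1\le|\lambda(\zeta)|\le5$. Also
$\lambda(f)=\lambda(\zeta)+o(1)$. Along a row of $\cS$, the derivative of
$(x_2-s)^2$ with respect to $x_1$ has modulus less than $6/x_1$. Hence
$|x_1\lambda(g)-100\lambda(\zeta)|\le12+o(1)$. So $\lambda(f)$ and
$\lambda(g)$ have the same sign, and their moduli are comparable to $1$ and
$1/x_1$.

(ii) The only vertical triples inside $\cS$ are those of $\cT$. So the value
$m$ of $\lambda$ on the coordinate function $x_2$ is $\pm1$ or $\pm2$. We
have $|\lambda(f)-20m|\le6+o(1)$ and $\lambda(g)=2sm+o(1)$. Again the signs
agree, and the moduli are comparable to $1$ and $x_2$.

(iii) If the support misses $\cS$, then $n/b$ varies on it by a factor at
most $4$, and \eqref{e:steep} applies. Suppose it meets both $\cS$ and the
complement. We have $n\ge900(w+\tau)$ on $\cS$ and $n\le w+\tau$ off $\cS$.
At two sites of $\cS$ within distance two, the values of $n$ differ by a
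factor less than $1.1$. Up to sign, the coefficients of $\lambda$ at the
sites of $\cS$ are $(1)$, $(2)$, $(1,1)$ or $(2,-1)$. In each case
$|\lambda(n)|\ge(2/1.1-1-3/900)\max n\ge\frac12\max n$.\qed

A {\em flow} is an antisymmetric function $j$ on the edges, and
$\dv j(x)=\sum_{y\sim x}j_{xy}$. Thus $j_{xy}$ is the amount carried from
$y$ to $x$.

\begin{lemma}\label{l:flows}
There are flows $\hat j$, $j'$, $j''$ and $\hat q$ with
$$
\dv\hat j=\hat f,\qquad\dv(j'+j''+\hat q)=g,
$$
and with the following properties.

{\rm(i)} $|\hat j|\le C$ and $|j'|\le C$. Every edge in the support of $j'$
either has no endpoint in $\cS$, or lies in a column with $x_1\in\cI_{100}$.

{\rm(ii)} $j''$ is supported on the horizontal edges of $\cS$, and
$|j''|\le Cx_2^2x_1$.

{\rm(iii)} $\hat q$ is supported on the triples in $\cT$. For $x_1\in\cI_k$
it carries an amount $S_k\in[0,Ck^2]$ from the centre to each end.
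\end{lemma}
\pf The sum of $\hat f$ over any column is at most $C$. Its partial sums
along columns define $\hat j$. In each column, the complement of $\cS$ is a
line or two half-lines, on which $g$ has bounded sum. So there is a bounded
flow along these lines and half-lines, coming from infinity, whose
divergence is $g1_{\cS^c}$. This is the first part of $j'$.

For $99\le r\le M+1$, the row $\cS\cap\{x_2=r\}$ is an interval. On it
$x_1\asymp R_r$, and its length is comparable to $R_r$. Let $G_r$ be the sum
of $g$ over this row. Then $0\le G_r\le Cr^2R_r$. For $k\ge100$, define
$$
S_k=\frac1{R_k}\sum_{k<r\le M+1}(r-k)\,G_r .
$$
Then $0\le S_k\le Ck^2$, and $S_k=0$ for $k>M$. This defines $\hat q$. For
$r\ge101$, the sum of $\dv\hat q$ over row $r$ is
$$
R_{r-1}S_{r-1}-2R_rS_r+R_{r+1}S_{r+1}=G_r .
$$
For $r=99$ and $r=100$, the sum of $g-\dv\hat q$ over the row is
$O(R_{100})$. Supply these two amounts by vertical flows from
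$x_2=-\infty$, shared equally among the $R_{100}$ columns of $\cI_{100}$.
This is the second part of $j'$, and it is bounded.

The remainder $g-\dv(j'+\hat q)$ vanishes off $\cS$. On row $r$ its sum is
zero, and the sum of its absolute values is at most $Cr^2R_r$. Its partial
sums along the rows define $j''$.\qed

\noindent{\bf Proof of Proposition \ref{p:stair} for $d=2$.} Define $v$ on
each edge, and $\Theta_x\in[0,\pi/2]$ for each triple $y\sim x\sim z$ in
$\cT$ with $x_1\in\cI_k$, by
\begin{equation}\label{e:controls}
v=\frac{\dot\xi\,\hat j+\dot\tau\,(j'+j'')}\ell,\qquad
\sin\Theta_x=\frac{2\dot\tau S_k}{|\ell_{xy}\ell_{xz}|}.
\end{equation}
Since $\ell_{xy}\ell_{xz}<0$, formula \eqref{e:q} then gives
$q=\dot\tau\hat q$. So \eqref{e:avg} follows from \eqref{e:n} and Lemma
\ref{l:flows}. We now check that $\Theta$ is well defined and that
Proposition \ref{p:avg} applies.\medskip

{\em Size of $v$ and $\Theta$.} For $t\le T$ we have $\tau=0$, and
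neighbouring values of $n$ are comparable everywhere. So $\Theta=0$ and, by
\eqref{e:elllow}, $|v|\le C\dot\xi\le CT^{-1/2}$.

Let $t\ge T$. Then $\dot\xi=0$, $\dot\tau\le\delta$, and
$\sqrt T\le w\le2\sqrt T$ for large $T$. On each edge in the support of $j'$
the two values of $n$ are comparable. Hence $|\ell|\ge c$ there, and $j'$
contributes at most $C\delta$ to $|v|$. By Lemma \ref{l:forms}, on the
horizontal and on the vertical edges of $\cS$ we have, respectively,
$$
|\ell|\asymp\frac{w+\tau x_2^2}{w+\tau/x_1}\qquad\hbox{and}\qquad
|\ell|\asymp\frac{w+\tau x_2^2}{w+\tau x_2}.
$$
Both are at least $c$. There are two cases.

Case I: $\tau\ge Rw$. The two expressions are comparable to $x_2^2x_1$ and
$x_2$. By Lemma \ref{l:flows}, both quantities in \eqref{e:controls} have
modulus at most $C\delta$.

Case II: $\tau\le Rw$. Then
$\dot\tau=(2\delta\tau/T)^{1/2}\le2R^{1/2}T^{-1/4}\le2R^{-2}$. Since
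$|j''|\le CR$ and $S_k\le CR$, their contributions to \eqref{e:controls} are
$o(1)$.

Fix $\delta=\delta(K)$ small. For large $T$ we then have $|v|\le K/16$ and
$0\le\sin\Theta_x\le1/2$. As $\dot\xi$ and $\dot\tau$ are continuous,
$(n,v,\Theta)$ is a profile on $[0,2T]$, with one break point at $T$.
\medskip

{\em Regularity.} Suppose first that $t<T$, or that $B(x,5)$ misses $\cS$.
By Lemma \ref{l:forms}, the first two conditions of \eqref{e:reg} hold with
an absolute constant. In $B(x,5)$ we also have $|\dot n|\le C$,
$|\dot v|\le C$ and $\Theta=0$. So the profile is $C$-regular at $(t,x)$.
Since $n\ge10^{-8}L_1$, condition \eqref{e:large} holds once $L_1=L_1(K)$ is
large. We fix such an $L_1$.

Suppose next that $t\ge T$ and $B(x,5)$ meets $\cS$. In this ball,
$$
c(w+\tau)\le n\le CM^2(w+\tau),\qquad|\lambda(n)|\ge\frac{c(w+\tau)}R,
\qquad|\dot n|\le CM^2
$$
for all free forms $\lambda$. So the first two conditions of \eqref{e:reg}
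hold with the constant $CM^2R$, and $|\dot\ell/\ell|\le CM^4R/n_x$. Also
$\ddot\tau\le1/T\le CM^2/n_x$. Differentiating \eqref{e:controls}, we get
$$
|\dot v|+|\dot\Theta|\le CR\,\ddot\tau+\frac{CM^4R}{n_x}
\le\frac{CM^4R}{n_x}.
$$
For large $T$ the profile is therefore $R^2$-regular at $(t,x)$. Moreover,
$n_x\ge c\sqrt T\ge cR^{2\kappa+5}\ge L(R^2)^\kappa$, which is
\eqref{e:large}.\medskip

Proposition \ref{p:avg} now gives a solution with $|V|\le K$ and
$\|\psi(0)\|_\infty^2\le CL_1$. At a site $x\in\cS$ with $x_2=M$,
$$
|\psi_x(2T)|^2\ge\tfrac12\,\tau(2T)\,g_x\ge\tfrac14\,\delta T(M^2-4)
\ge c\,\delta T\log^2T .
$$
We put $V=0$ for $t>2T$.\qed

\section{Proof of Theorem \ref{t:main}}
To combine the solutions of Section 4 into a single one, we use the
following locality property.

\begin{lemma}\label{l:local}
Let $\Gamma=\ZZ^d$ and $\sigma=1$. For every $A$, $K$ and $t$ there is $r$
with the following property. If two solutions satisfy \eqref{e:data}, and
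their initial data and potentials agree on $B(o,r)$, then
$|\psi_o(t)-\psi'_o(t)|\le1$.
\end{lemma}
\pf By \eqref{e:crude}, both solutions are bounded by $A_1=Ae^{2dt}$ up to
time $t$. Let $\Delta_k(s)$ be the maximum of $|\psi(s)-\psi'(s)|$ on
$B(o,k)$, and let $C_1=2d+K+3A_1^2$. For $k\le r$ and $s\le t$, the equation
gives $\Delta_k(s)\le C_1\int_0^s\Delta_{k+1}$. By iteration,
$\Delta_0(t)\le2A_1(C_1t)^r/r!$, which is at most $1$ for large $r$.\qed

\noindent{\bf Proof of Theorem \ref{t:main}.} (a) On $\ZZ^d$ we have
$Z(o,t)\le Ct^d$ for $t\ge1$. For $d\ge2$ the claim is thus a case of
Theorem \ref{t:upper}. For $d=1$ we repeat the argument of \cite{DSS}. Fix
$t$ and put $h_x=e^{-|x-o|/t}$. By \eqref{e:mass},
$\frac d{ds}\sum_xh_xI_x(s)\le Ct^{-1}\sum_xh_xI_x(s)$. Hence
$I_o(t)\le CA^2t$.

(b) We may assume that $K\le1$. The substitution
$$
\psi_x\mapsto(-1)^{x_1+\dots+x_d}\,\bar\psi_x,\qquad V\mapsto-V
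$$
changes the sign of $\mu$, so we may take $\mu=1$. If $\psi$ is a solution
on $\ZZ^2$ and $d>2$, then $e^{2i(d-2)t}\psi_{(x_1,x_2)}(t)$ is a solution
on $\ZZ^d$ with potential $V_{(x_1,x_2)}$. So we may also take $d\le2$.

For each large integer $T$, Proposition \ref{p:stair} gives a solution
$\psi^T$ and a site $o_T$ with $|\psi^T_{o_T}(2T)|\ge\frac12c_1\Phi_d(T)$.
The constant $A$ is the same for all $T$. Let $r_T$ be the radius given by
Lemma \ref{l:local} for the time $2T$. After translations, we may assume
that the balls $B(o_T,r_T)$ are pairwise disjoint.

Define the initial datum and the potential to be those of $\psi^T$ on
$B(o_T,r_T)$, and zero outside these balls. They satisfy \eqref{e:data}, and
the corresponding solution obeys
$$
\|\psi(2T)\|_\infty\ge\tfrac12c_1\Phi_d(T)-1
\qquad\hbox{for all large integers }T .
$$
By \eqref{e:crude}, this implies $\|\psi(t)\|_\infty\ge c\,\Phi_d(t)$ for
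all $t\ge2$, with a smaller constant $c>0$.\qed

\end{document}
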